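\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title[Center manifolds in arbitrary Banach spaces]{Center manifolds of compact partially hyperbolic sets in arbitrary Banach spaces}
\author{Claude}
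\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D10; Secondary 37D30, 37L10, 46T20}

\begin{abstract}
We prove that, in every Banach space, a compact partially hyperbolic set lies in a locally invariant Lipschitz manifold tangent to the center bundle if and only if it has no strong connection. For every integer $r\ge1$ we also determine exactly the center spaces for which, under the usual gap condition, this manifold can always be taken $C^r$. They are the spaces that admit $C^r$ bounded local identities with subpolynomially growing Lipschitz constants, and they include all Hilbert spaces and all spaces $C(T)$. Nothing is assumed about the stable and unstable spaces. The results hold for non-invertible maps and for smooth correspondences. An example shows that compactness cannot be replaced by uniformity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

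The center manifold theorem reduces the dynamics near a fixed point to a submanifold tangent to the center space. One would like the same reduction near a compact invariant set $K$ with a partially hyperbolic splitting $X^s\oplus X^c\oplus X^u$. In finite dimensions this was obtained by Fenichel \cite{Fen79} for sets of equilibria, and by Chow, Liu and Yi \cite{CLY00} under an admissibility condition on $K$. The final form is due to Bonatti and Crovisier \cite{BC16}: a locally invariant $C^1$ manifold containing $K$ and tangent to $X^c$ exists exactly when $K$ has \emph{no strong connection}. This means that no two distinct points of $K$ lie on one strong stable or strong unstable manifold.

Chen \cite[Theorem A]{Che19} extended this theorem to separable Hilbert spaces, and to Banach spaces when the center is finite-dimensional. The most general version there \cite[Section 11.2]{Che19} assumes that each pair $(X^c_m,X^s_m\oplus X^u_m)$ has property $(*)$ of \cite{JS13}. That is, Lipschitz maps from closed subsets of the first space to the second are uniform limits of globally defined $C^1$ maps with comparable Lipschitz constants. For general compact sets, smoothness beyond $C^1$ is obtained in \cite[Section 4.5]{Che19} when the center is finite-dimensional.

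The proofs in \cite{CLY00,BC16,Che19} first place $K$ in some submanifold by Whitney's extension theorem, and then correct this submanifold by a graph transform. The restrictions come mainly from the first step. Whitney's theorem is false for $C^3$ functions on Hilbert space \cite{Wel73}. Moreover, a compact subset of $\ell^2\oplus\ell^4$ can be tangent to $\ell^2$ without lying in any Lipschitz graph over $\ell^2$ (see Section \ref{sec:noncompact}).

We show that this extension problem disappears when the compact set is invariant, and we identify the one obstruction to smoothness that remains.

\subsection{An overview of the main results for diffeomorphisms}

Precise definitions and more general statements are given in Section \ref{sec:statements}.

\begin{thmA}\label{thm:A}
Let $H$ be a $C^1$ diffeomorphism between open subsets of an arbitrary Banach space, and let $K$ be a compact invariant partially hyperbolic set. The following are equivalent.
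\begin{enumerate}[(1)]
\item $K$ lies in a locally invariant Lipschitz submanifold which is tangent to $X^c$ along $K$.
\item $K$ has no strong connection.
\item $TK\subset X^c$ in the sense of Whitney.
\end{enumerate}
\end{thmA}

Smoothness depends on a quantitative form of the bounded local identities, or blid maps, of Belitskii and Rayskin \cite{BR17}. Write $E(R)$ for the open ball of radius $R$ about $0$ in $E$. Write $C^r_b$ for the $C^r$ maps whose derivatives of orders $1,\dots,r$ are bounded.

\begin{defi}\label{def:B}
A Banach space $E$ has \emph{property $(\mathrm B_r)$} if for every $s>0$ there is $C_s$ such that, for every $R\ge1$, some $C^r_b$ map $\beta:E(R)\to E(1)$ is the identity near $0$ and satisfies $\Lip\beta\le C_sR^s$.
\end{defi}

\begin{thmA}\label{thm:B}
Let $r\ge1$ be an integer and $E$ a Banach space. The following are equivalent.
\begin{enumerate}[(1)]
\item $E$ has property $(\mathrm B_r)$.
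\item The submanifold in Theorem \ref{thm:A} can be taken $C^r$ whenever $H$ is $C^r$, the set $K$ satisfies the gap condition of order $r$ and has no strong connection, and the fibers of $X^c$ are isomorphic to $E$.
\end{enumerate}
\end{thmA}

In particular, the Bonatti--Crovisier theorem holds in class $C^1$ when the center is reflexive or has separable dual. It holds in every class $C^r$ when the center is a Hilbert space, $\ell^\infty$ or $C[0,1]$, although the last two spaces have no $C^1$ bump function. In all cases the stable and unstable spaces are arbitrary. Property $(\mathrm B_2)$ fails for some spaces; see Example \ref{exa:B}.

The compactness of $K$ cannot be traded for uniform hypotheses.

\begin{thmA}\label{thm:C}
Let $X^c=\R\times\ell^2$, $X^u=\ell^4$ and $H(t,x,y)=(t+1,2x,2^{5/4}y)$. There is a closed, locally compact set $K=H(K)$ containing $0$ such that
\[
|(m-m')^u|\le|(m-m')^c|^{5/4}\qquad\text{for } m,m'\in K,\ |m-m'|<1,
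\]
but no neighborhood of $0$ in $K$ lies in a Lipschitz graph over a neighborhood of $0$ in $X^c$.
\end{thmA}

\begin{rmk}
The paper \cite{Che19} also treats approximately invariant sets and non-differentiable correspondences. We do not consider these. Nor do we try to describe $(\mathrm B_r)$ in terms of the linear structure of $E$.
\end{rmk}

\subsection{Structure of this paper}

Section \ref{sec:statements} states Theorems \ref{thm:I} and \ref{thm:II}, which contain Theorems \ref{thm:A} and \ref{thm:B}. After the preliminaries of Section \ref{sec:prelim}, they are proved in Sections \ref{sec:existence} and \ref{sec:smooth}. Theorem \ref{thm:C} is proved in Section \ref{sec:noncompact}.

No initial submanifold is used. We run the classical graph transform \cite{HPS77} on a space of finite sequences, with two delays built in. Coordinates near the current point are chosen by a partition of unity evaluated $N$ steps earlier. Since $K$ is compact and invariant, the derivative of this partition exceeds the center growth only by a factor of order $N$. The center coordinate is computed from the point $n$ steps earlier and then passed through a blid map. The Lipschitz constant of that map is therefore paid only once in $n$ steps. For $1\ll n\ll N$ the spectral gap absorbs both losses. The idea of using blid maps instead of bump functions in this problem was suggested in \cite[Section 7.6]{Che19}.

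\medskip
\noindent\textbf{Notations.} Banach spaces are real, and $r\ge1$ is an integer. Given $u:K\to K$ and a function $f$ on $K$, we put $f^{(j)}(m)=f(m)f(um)\cdots f(u^{j-1}m)$. We write $X^{cs}=X^c\oplus X^s$, and $v^\kappa=\Pi^\kappa_mv$ for the components of $v$ when the base point $m$ is clear. Products of Banach spaces carry the maximum norm.

\section{Compact partially hyperbolic sets: statements}\label{sec:statements}

\subsection{Set-up}

As in \cite{Che19}, a \emph{correspondence} $H$ on a Banach space $X$ is given by a set $\Graph H\subset X\times X$. If $(z,z')\in\Graph H$, we call $z'$ a \emph{successor} of $z$. An \emph{orbit} is a sequence in which each term is a successor of the previous one. A finite orbit $(z_0,\dots,z_j)$ is a \emph{$j$-segment}. We assume the following.

\begin{enumerate}[(H1)]
\item (Invariant set) $K\subset X$ is compact and $u:K\to K$ is a homeomorphism. The set $\Graph H$ is an embedded $C^r$ submanifold of $X\times X$ containing $\mathcal K=\{(m,um):m\in K\}$.

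\item (Splitting) $X=X^s_m\oplus X^c_m\oplus X^u_m$ for $m\in K$, with projections $\Pi^\kappa_m$ norm-continuous in $m$. The tangent space of $\Graph H$ at $(m,um)$ is
\[
\{(v,w): w^s=A^s_mv^s,\ w^c=A^c_mv^c,\ v^u=B_mw^u\}.
\]
Here $A^\kappa_m:X^\kappa_m\to X^\kappa_{um}$ and $B_m:X^u_{um}\to X^u_m$ are bounded, and $A^c_m$ is invertible.

\item (Gap condition of order $r$) Put $A^\kappa_{m,j}=A^\kappa_{u^{j-1}m}\cdots A^\kappa_m$ and $B_{m,j}=B_m\cdots B_{u^{j-1}m}$. There are a constant $C$ and positive continuous functions $\lambda_s,\lambda_{cs},\lambda_{cu},\lambda_u$ on $K$ such that
\begin{gather*}
\|A^c_{m,j}\|\le C\lambda_{cs}^{(j)}(m),\qquad \|B_{m,j}\|\le C\lambda_u^{(j)}(m),\qquad \lambda_{cs}\ge1,\quad\lambda_{cs}^r\lambda_u<1,\\
\|(A^c_{m,j})^{-1}\|\le C\lambda_{cu}^{(j)}(m),\qquad \|A^s_{m,j}\|\le C\lambda_s^{(j)}(m),\qquad \lambda_{cu}\ge1,\quad\lambda_{cu}^r\lambda_s<1.
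\end{gather*}
\end{enumerate}

We call $K$ \emph{partially hyperbolic} if these hold with $r=1$. The operators in (H2) are continuous in $m$, because the tangent spaces and the projections are. For a map $H$, condition (H2) holds when $DH$ preserves the splitting and is invertible on $X^c\oplus X^u$; then $B_m=(DH(m)|X^u_m)^{-1}$. The hypotheses are preserved when $H,u$ are replaced by $H^{-1},u^{-1}$ and the stable and unstable spaces are exchanged.

\begin{defi}
For a set $S$ containing $m\in K$, we write $T_mS\subset X^\kappa_m$ if
\[
|(\id-\Pi^\kappa_m)(z-z')|=o(|z-z'|)\quad\text{as } z,z'\to m\text{ in }S.
\]
We write $TK\subset X^c$ if $T_mK\subset X^c_m$ for all $m\in K$.
\end{defi}

\begin{defi}\label{def:conn}
Fix a continuous function $\nu$ with $\lambda_{cs}<\nu<1/\lambda_u$. A \emph{strong unstable connection} is a pair $m\ne m'$ in $K$ with
\[
\sup_{j\ge0}\ \nu^{(j)}(u^{-j}m)\,|u^{-j}m-u^{-j}m'|<\infty .
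\]
A \emph{strong connection} is a strong unstable connection of $H$ or of $H^{-1}$.
\end{defi}

For a diffeomorphism this is the usual description of the points of $K$ on the strong unstable manifold of $m$. By Lemma \ref{lem:tangent} below, the existence of a connection does not depend on $\nu$.

\begin{defi}\label{def:cm}
A \emph{Lipschitz} (resp.\ $C^r$) \emph{center manifold} of $K$ is an embedded Lipschitz (resp.\ $C^r$) submanifold $\Sigma\supset K$ with the following properties.
\begin{enumerate}[(a)]
\item (Tangency) Near each $m\in K$, the set $\Sigma-m$ is the graph of a Lipschitz (resp.\ $C^r$) map from a neighborhood of $0$ in $X^c_m$ to $X^s_m\oplus X^u_m$, and $T_m\Sigma\subset X^c_m$.
\item (Local invariance) For every neighborhood $\mathcal N$ of $\mathcal K$ and every $z\in\Sigma$ close enough to $K$, there are $z^\pm\in\Sigma$ with $(z^-,z),(z,z^+)\in\mathcal N\cap\Graph H$.
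\end{enumerate}
\end{defi}

For a diffeomorphism, (b) says that $H^{\pm1}$ maps a neighborhood of $K$ in $\Sigma$ into $\Sigma$.

\subsection{Main results I: existence}

\begin{thmI}\label{thm:I}
Let $X$ be any Banach space, and assume \textup{(H1)--(H3)} with $r=1$. The following are equivalent.
\begin{enumerate}[(1)]
\item $K$ has a Lipschitz center manifold.
\item $K$ has no strong connection.
\item $TK\subset X^c$.
\end{enumerate}
The manifold can be chosen to contain every orbit $(z_j)_{j\in\mathbb Z}$ whose pairs $(z_j,z_{j+1})$ all lie in a sufficiently small neighborhood of $\mathcal K$.
\end{thmI}

\subsection{Main results II: smoothness}

\begin{thmI}\label{thm:II}
Let $r\ge1$.
\begin{enumerate}[(1)]
\item Assume \textup{(H1)--(H3)} and $TK\subset X^c$. If every $X^c_m$ has property $(\mathrm B_r)$, then the manifold in Theorem \ref{thm:I} can be chosen $C^r$.
\item Suppose that $E$ does not have property $(\mathrm B_r)$. Then there is a $C^\infty$ diffeomorphism of a Banach space with an invariant line segment $K$ such that \textup{(H1)--(H3)} hold, $TK\subset X^c$, every $X^c_m$ is isomorphic to $E$, and $K$ has no $C^r$ center manifold.
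\end{enumerate}
\end{thmI}

Property $(\mathrm B_r)$ is preserved by isomorphisms and by finite products.

\begin{exa}\label{exa:B}
\begin{enumerate}[(a)]
\item Suppose $E$ has a $C^r_b$ bump function $\varphi$. We may assume that $0\le\varphi\le1$, that $\varphi=1$ near $0$ and that $\supp\varphi\subset E(1)$. Then $\beta(x)=\varphi(x)x$ gives $(\mathrm B_r)$. This covers Hilbert spaces for all $r$, and $L^p$ for $r<p<\infty$. For $r=1$ it covers spaces with an equivalent Fr\'echet differentiable norm, such as reflexive spaces and spaces with separable dual (see \cite{HJ14}).

\item If $(E,F)$ has property $(*)$ and $F\ne0$, then the norm of $E$ is a uniform limit of Lipschitz $C^1$ functions, so (a) applies with $r=1$. Thus Theorems \ref{thm:I} and \ref{thm:II} contain the Banach space version of the Bonatti--Crovisier theorem in \cite{Che19}.

\item On $C(T)$ with $T$ compact, put $\beta(x)=\ell\circ x$, where $\ell\in C_c^\infty(\R,[-\frac12,\frac12])$ is the identity near $0$; see \cite{BR17}. So $C(T)$, and in particular $\ell^\infty$ and $L^\infty$, have $(\mathrm B_r)$ for every $r$.

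\item D'Alessandro and H\'ajek \cite{DH14} constructed a space $E$ and a uniformly differentiable function $f$ on its unit ball such that no uniformly differentiable function on a larger ball agrees with $f$ near $0$. This space fails $(\mathrm B_2)$, since $f\circ\beta$ would be such a function.
\end{enumerate}
\end{exa}

\section{Preliminaries}\label{sec:prelim}

In this section we assume (H1)--(H3).

\subsection{Adapted norms and strong connections}

Fix $\tau\in(0,1)$ so close to $1$ that the functions
\[
a=\lambda_{cs}/\tau^2,\qquad b=\lambda_u/\tau,\qquad\mu=a/\tau
\]
satisfy $a<\nu<1/b$ and $\bar\lambda:=\max_K\mu^rb<1$. Note that $1<a<\mu$. Let $A^{cs}=A^s\oplus A^c$ and define
\[
|v|_m=\sup_{j\ge0}\ \max\Big\{\frac{|A^{cs}_{m,j}v^{cs}|}{(\tau a)^{(j)}(m)},\ \frac{|B_{u^{-j}m,j}v^u|}{b^{(j)}(u^{-j}m)}\Big\}.
\]
The $j$th term is $O(\tau^j)|v|$. So these norms are continuous in $m$, and
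\[
|v|_m=\max\{|v^{cs}|_m,|v^u|_m\},\qquad|A^{cs}_mv^{cs}|_{um}\le\tau a(m)|v^{cs}|_m,\qquad|B_mw^u|_m\le b(m)|w^u|_{um}.
\]
Fix $C_0\ge1$ such that
\[
C_0^{-1}|v|\le|v|_m\le C_0|v|,\quad\|\Pi^u_m\|\le C_0,\quad\|A^c_{m,j}\Pi^c_m\|\le C_0a^{(j)}(m),\quad\|B_{m,j}\|\le C_0b^{(j)}(m).
\]

Let $(v,w)$ be the difference of two points of $\Graph H$ within distance $d$ of $(m,um)$. Since $\Graph H$ is $C^1$ and $K$ is compact,
\begin{equation}\label{eq:secant}
\begin{aligned}
|w^{cs}|_{um}&\le\tau a(m)|v^{cs}|_m+\omega(d)(|v|+|w|),\\
|v^u|_m&\le b(m)|w^u|_{um}+\omega(d)(|v|+|w|),
\end{aligned}
\end{equation}
where $\omega(d)\to0$ as $d\to0$, and $\omega$ does not depend on $m$.

We shall use the condition
\begin{equation}\label{eq:T}
T_mK\subset X^{cs}_m\quad\text{for all }m\in K .
\end{equation}
By compactness it then holds uniformly in $m$. Together with \eqref{eq:secant} and the uniform continuity of $u$, it gives $d_0>0$ such that
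\begin{equation}\label{eq:growth}
|um'-um''|_{um}\le a(m)|m'-m''|_m\qquad\text{for }m,m',m''\in K,\ |m'-m|,|m''-m|\le d_0 .
\end{equation}

The next lemma adapts the cone argument of \cite[Proposition 3.10]{BC16}; see also \cite[Section 11.2]{Che19}.

\begin{lem}\label{lem:tangent}
Condition \eqref{eq:T} holds if and only if $K$ has no strong unstable connection.
\end{lem}

\begin{proof}
For $m,m'\in K$ write $v_j=u^jm'-u^jm$. Suppose that \eqref{eq:T} holds and that $(m,m')$ is a connection. Then $v_{-j}\to0$. For a large fixed $i$ and all $j>i$, \eqref{eq:growth} gives $|v_{-i}|\le C_0^2a^{(j-i)}(u^{-j}m)|v_{-j}|$. The right side tends to $0$ because $a<\nu$. So $m=m'$, a contradiction.

Suppose that \eqref{eq:T} fails. Then there are $\alpha\in(0,1]$ and arbitrarily close pairs $m\ne m'$ whose difference lies in the cone $\{|v^u|_m\ge\alpha|v^{cs}|_m\}$. For $v$ in this cone, \eqref{eq:secant} yields
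\[
|v^u|_m\le\big(b(m)+O(\omega(d))\big)|w^u|_{um},\qquad\alpha|w^{cs}|_{um}\le\big(a(m)b(m)+O(\omega(d))\big)|w^u|_{um}.
\]
Fix $d$ small. If $v_j$ is in the cone and $|v_j|,|v_{j+1}|<d$, then $v_{j+1}$ is in the cone, and the adapted norm of the unstable component is multiplied by at least $\nu(u^jm)>1$. Hence there is a first time $J$ with $|v_J|\ge d$.

By the uniform continuity of $u$, the norm $|v_{J-1}|$ is bounded away from $0$, and $J\to\infty$ as $|v_0|\to0$. Take a limit of the pairs $(u^{J-1}m,u^{J-1}m')$. It consists of two distinct points. Their backward differences stay in the cones, with unstable components contracting by the factor $1/\nu$ or better. This pair is a connection.
\end{proof}

\subsection{Boundary value problems}

For $\Xi\in L(X)$ with $\|\Xi^2-\Xi\|<1/4$, define by the binomial series
\[
Q(\Xi)=\tfrac12\Big(\id+(2\Xi-\id)\big(\id+4(\Xi^2-\Xi)\big)^{-1/2}\Big).
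\]
Since $(2\Xi-\id)^2=\id+4(\Xi^2-\Xi)$, the operator $Q(\Xi)$ is a projection. It is analytic in $\Xi$, and it equals $\Xi$ when $\Xi$ is a projection.

\begin{lem}\label{lem:bvp}
For each $j\ge1$ there are $d,d'>0$ with the following property. Let $m\in K$, and let $\mathfrak d=(x,x',\Xi,\Xi')$ be within $d'$ of $\mathfrak d_m=(m,u^jm,\Pi^u_m,\Pi^u_{u^jm})$. Then exactly one $j$-segment $\zeta[\mathfrak d]=(\zeta_0,\dots,\zeta_j)$ within $d$ of $(m,\dots,u^jm)$ satisfies
\[
(\id-Q(\Xi))(\zeta_0-x)=0,\qquad Q(\Xi')(\zeta_j-x')=0 .
\]
The map $\zeta$ is $C^r_b$, uniformly in $m$. As $\mathfrak d-\mathfrak d_m\to0$, its derivative converges, uniformly in $m$, to the linear map
\begin{equation}\label{eq:lin}
\dot\zeta_l=A^{cs}_{m,l}\,\dot x^{cs}+B_{u^lm,j-l}\,(\dot x')^u,\qquad0\le l\le j .
\end{equation}
Moreover, $\zeta[m,u^jm,\Xi,\Xi']=(m,\dots,u^jm)$.
\end{lem}

\begin{proof}
Use coordinates centered on the orbit of $m$. By (H2) and the inverse function theorem, $\Graph H$ is given near $(u^lm,u^{l+1}m)$ by expressing $(\zeta_{l+1}^{cs},\zeta_l^u)$ as a $C^r$ function of $(\zeta^{cs}_l,\zeta^u_{l+1})$. The linear part of this function is $A^{cs}\oplus B$. For $\mathfrak d$ near $\mathfrak d_m$, applying $\Pi^{cs}_m$ to the first boundary condition and $\Pi^u_{u^jm}$ to the second gives equivalent conditions. The linearization of the resulting system in $\zeta$ is triangular and invertible. The implicit function theorem gives $\zeta$ near $\mathfrak d_m$, with derivative \eqref{eq:lin} at $\mathfrak d_m$.

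By uniqueness, the same solution map serves for all points of $K$ near $m$. Since $\{\mathfrak d_m:m\in K\}$ is compact, the radii, the bounds and the convergence are uniform. The last assertion follows from uniqueness.
\end{proof}

\subsection{A partition of unity adapted to the dynamics}

By the Hahn--Banach theorem and the compactness of $K-K$, for each $\delta>0$ there is a linear map $\Lambda$ from $X$ to some $\ell^\infty_M$, $M<\infty$, with
\begin{equation}\label{eq:Lambda}
\|\Lambda\|\le1,\qquad|\Lambda(m-m')|\ge|m-m'|-\delta\quad\text{for }m,m'\in K .
\end{equation}
All our scalar cut-off functions will factor through such maps. The normalized powers in the following proof are a standard device in Lipschitz extension theory; see \cite{JLS86,Bas23}.

\begin{lem}\label{lem:pu}
Assume \eqref{eq:T} and let $0<\eta<d_0$. There is $C_\eta$ such that for every $N\ge1$ one can find
\begin{itemize}
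\item finitely many points $m_i\in K$ and an open set $O\supset K$,
\item functions $\psi_i:O\to[0,1]$ with $\sum_i\psi_i=1$,
\item a function $\chi_0:X\to[0,1]$, equal to $1$ near $K$, with $\supp\chi_0\subset O$,
\end{itemize}
all the functions being smooth with bounded derivatives of every order, for which the following hold. Let $z\in O$ and $I(z)=\{i:z\in\supp\psi_i\}$.
\begin{enumerate}[(a)]
\item If $i,j\in I(z)$ and $0\le l\le N+1$, then $|u^lm_i-u^lm_j|\le\eta$. If also $z\in K$, then $|u^lm_i-u^lz|\le\eta$.
\item $\|D\chi_0(z)\|+\sum_i\|D\psi_i(z)\|\le C_\eta N\max_{i\in I(z)}a^{(N+1)}(m_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $K$ into $J$ sets of diameter at most $\eta/3$. Let $K_i$ be the classes of points with the same itinerary through this partition at times $0,\dots,N+1$. There are at most $J^q$ classes, where $q=N+2$. Choose $m_i\in K_i$ and put
\[
\rho_i=\frac{\eta}{3C_0^2\,a^{(N+1)}(m_i)} .
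\]
Applying \eqref{eq:growth} inductively along the orbit of $m_i$ gives
\begin{equation}\label{eq:bowen}
m\in K_i,\ m'\in K,\ |m-m'|\le\rho_i\quad\Longrightarrow\quad|u^lm-u^lm'|\le\eta/3\quad(0\le l\le N+1).
\end{equation}

Take $\Lambda$ as in \eqref{eq:Lambda} with $\delta=\min_i\rho_i/3$. By mollification, choose $\tilde f_i\in C_c^\infty(\ell^\infty_M,[0,1])$ equal to $1$ on $\Lambda K_i$, supported in the open $\rho_i/3$-neighborhood of $\Lambda K_i$, and with $\Lip\tilde f_i\le4/\rho_i$. Put
\[
f_i=\tilde f_i\circ\Lambda,\qquad S=\Big(\sum_if_i^q\Big)^{1/q},\qquad O=\{S>1/4\},\qquad\psi_i=(f_i/S)^q .
\]
We have $S\ge1$ on $K$. Let $\chi_0=\ell\circ S$, where $\ell:\R\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$.

If $i,j\in I(z)$, there are $m\in K_i$ and $m'\in K_j$ with $|\Lambda(m-m')|\le(\rho_i+\rho_j)/3$. Hence $|m-m'|\le\max\{\rho_i,\rho_j\}$. If $z\in K$, then in the same way some $m\in K_i$ has $|m-z|\le\rho_i$. Now \eqref{eq:bowen} gives (a).

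For (b), let $L_z=\max_{i\in I(z)}4/\rho_i$. H\"older's inequality gives $\sum_i(f_i/S)^{q-1}\le(J^q)^{1/q}=J$. Therefore $\|DS(z)\|\le JL_z$ and
\[
\sum_i\|D\psi_i(z)\|\le\frac qS\sum_i(f_i/S)^{q-1}\big(\|Df_i\|+\|DS\|\big)\le8qJ^2L_z .
\]
Since $J$ does not depend on $N$, this proves (b).
\end{proof}

\section{Existence of a center manifold: proof of Theorem \ref{thm:I}}\label{sec:existence}

In Sections \ref{sub:prep}--\ref{sub:W} we assume (H1)--(H3) and \eqref{eq:T}, and we construct a center-stable manifold. We treat two cases together. In the \emph{Lipschitz case} nothing more is assumed. In the \emph{smooth case} every $X^c_m$ has $(\mathrm B_r)$.

\subsection{Preparation}\label{sub:prep}

\subsubsection*{The short delay}
Let $\bar a=\max_Ka$ and fix $s>0$ with $\bar a^s\tau<1$. There is $C_s$ such that for every $R\ge1$ we have $\varrho=\varrho(R)>0$ and maps
\[
\beta_m:X^c_m(R)\to X^c_m(1),\qquad\beta_m=\id\text{ on }X^c_m(\varrho),\qquad\Lip\beta_m\le C_sR^s\qquad(m\in K).
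\]
In the Lipschitz case, use the radial retraction onto the closed ball of radius $1/2$. In the smooth case we take $\beta_m\in C^r_b$. The constants can be chosen independent of $m$, because every fiber is isomorphic, with distortion at most $2$, to one of finitely many fibers. No continuity in $m$ is needed.

Let $e_n=\sup_m\|A^s_{m,n}\Pi^s_m\|$, which tends to $0$. Fix $n$ so large that, with $R=32C_0\bar a^n$ and $L=C_sR^s$,
\begin{equation}\label{eq:n}
e_n\le1/24,\qquad C_0L\tau^n\le1/4 .
\end{equation}
From now on $n,R,L,\varrho$ and the maps $\beta_m$ are fixed.

\subsubsection*{The long delay}
Let $\e>0$ be small and put $\eta=\e^2$. Choose $N=N(\e)\ge n+2$ so large that
\begin{equation}\label{eq:N}
4\bar a^2C_\eta N\tau^{(N-1)/2}\le\e,
\end{equation}
and apply Lemma \ref{lem:pu}. The symbols $o(\cdot)$ and $O(\cdot)$ below refer to $\e\to0$. They may depend on $n$, but they are \emph{uniform in $N$} and in all the points involved.

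For $z\in O$ and $0\le l\le N+1$ set
\[
p_l(z)=\sum_i\psi_i(z)\,u^lm_i,\qquad\Xi_l(z)=\sum_i\psi_i(z)\,\Pi^u_{u^lm_i}.
\]
The graph transform will act on functions on the open set
\[
\mathcal U=\{\sigma=(z_0,\dots,z_{N-1})\in X^N:\dist(z_l,K)<\e\text{ for all }l\}.
\]
The elements of $\mathcal U$ need not be orbits.

\subsubsection*{The cut-off}
Take $\Lambda$ as in \eqref{eq:Lambda} with $\delta=\e$. When $z_0,z_1\in O$, put
\[
\Theta(\sigma)=\Big(\big(\Lambda(z_l-p_l(z_0))\big)_{0\le l<N},\ \big(\Lambda(p_l(z_1)-p_{l+1}(z_0))\big)_{0\le l\le N}\Big).
\]
This lies in a finite-dimensional space with the maximum norm. On that space choose a smooth $2$-Lipschitz function $\chi_1$ with values in $[0,1]$, equal to $1$ on the unit ball and supported in the open ball of radius $2$. Define
\[
\mathcal O=\{\sigma\in\mathcal U:z_0,z_1\in O,\ |\Theta(\sigma)|<2\e\},\qquad\chi(\sigma)=\chi_0(z_0)\chi_0(z_1)\chi_1(\Theta(\sigma)/\e).
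\]
Extended by zero, $\chi$ is smooth on $\mathcal U$, and its support in $\mathcal U$ lies in the open set $\mathcal O$.

For $\sigma\in\mathcal O$ choose $i_0\in I(z_0)$, and call $k_l=u^lm_{i_0}$ the \emph{reference orbit}. Lemma \ref{lem:pu}(a) and \eqref{eq:Lambda} give
\begin{equation}\label{eq:close}
\begin{aligned}
|u^lm_i-k_l|&\le\eta&&(i\in I(z_0),\ l\le N+1),\\
|z_l-k_l|&\le6\e&&(l<N),\\
|u^lm_j-k_{l+1}|&\le6\e&&(j\in I(z_1),\ l\le N).
\end{aligned}
\end{equation}
For the second line, take $m\in K$ with $|z_l-m|<\e$ and note that $|\Lambda(m-k_l)|\le3\e+\eta$. For the third, note that $|\Lambda(u^lm_j-k_{l+1})|\le2\e+2\eta$.

\subsubsection*{Norms}
By Dugundji's theorem \cite{Dug51}, extend $\mu$ and $m\mapsto|\cdot|_{um}$ continuously from $K$ to $X$, with values in the convex hulls of their ranges. Denote the extended family of norms by $|\cdot|^+_z$. For $\sigma\in\mathcal U$, $y\in X$ and $\xi\in X^N$ put
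\[
|y|_\sigma=|y|^+_{z_{N-1}},\qquad\|\xi\|_\sigma=\max_{0\le l<N}\varpi_l|\xi_l|,\qquad\varpi_l=\prod_{j=l}^{N-1}\mu(z_j)\ge1 .
\]
Both families of norms are continuous in $\sigma$.

We write $\Delta$ for the difference of the values of a quantity at two points in a sufficiently small neighborhood of a given base point. This neighborhood may depend on all the parameters. The norms and the reference orbit are those of the base point.

Let $\sigma\in\mathcal O$. By \eqref{eq:close}, for small $\e$ we have $a(u^lm_i)\le\sqrt\tau\,\mu(z_l)$ for $i\in I(z_0)$ and $l<N$. Likewise $a(u^lm_j)\le\sqrt\tau\,\mu(z_{l+1})$ for $j\in I(z_1)$ and $l<N-1$. Hence
\[
a^{(N+1)}(m_i)\le\bar a^2\tau^{(N-1)/2}\varpi_0,\qquad a^{(N+1)}(m_j)\le\bar a^2\tau^{(N-1)/2}\varpi_1 .
\]
Lemma \ref{lem:pu}(b) and \eqref{eq:N} now give the estimate for which the long delay was introduced:
\begin{equation}\label{eq:slow}
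\sum_{l=0,1}\Big(|\Delta\chi_0(z_l)|+\sum_i|\Delta\psi_i(z_l)|\Big)\le\e\|\Delta\sigma\|_\sigma .
\end{equation}
So the increments of $p_l$, $\Xi_l$ and $Q(\Xi_l)$, evaluated at $z_0$ or at $z_1$, are $O(\e)\|\Delta\sigma\|_\sigma$. Also $|\Delta\chi|\le O(1/\e)\|\Delta\sigma\|_\sigma$.

\subsection{Construction of the graph transform}\label{sub:graph}

For $\sigma\in\mathcal O$ abbreviate
\[
p=p_N(z_0),\quad\Xi=\Xi_N(z_0),\quad P=Q(\Xi),\qquad p'=p_N(z_1),\quad\Xi'=\Xi_N(z_1),\quad P'=Q(\Xi').
\]
By \eqref{eq:close}, $p=k_N+o(\e)$, $P=\Pi^u_{k_N}+o(1)$ and $P'=\Pi^u_{k_{N+1}}+o(1)$. The point $p'$ is a convex combination of points of $K$ within $6\e$ of $k_{N+1}$. So \eqref{eq:T} gives
\begin{equation}\label{eq:flat}
|p'-k_{N+1}|\le6\e,\qquad\Pi^u_{k_{N+1}}(p'-k_{N+1})=o(\e).
\end{equation}
Put $\Pi_i=\Pi^c_{u^Nm_i}$ and, when $|\Pi_iv|<R\e/4$,
\[
\hat\beta_i(v)=v-\Pi_iv+\tfrac\e4\,\beta_{u^Nm_i}\big(\tfrac4\e\Pi_iv\big).
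\]
Let $Y=X(\e/(8C_0))$. For $\sigma\in\mathcal O$ and $y,y'\in Y$ define successively
\begin{equation}\label{eq:FG}
\begin{aligned}
v&=\zeta_n[z_{N-n},\,p+y,\,\Xi_{N-n}(z_0),\,\Xi]-p,\\
Z&=p+Py+(\id-P)\sum_{i\in I(z_0)}\psi_i(z_0)\hat\beta_i(v),\\
F(\sigma,y)&=(z_1,\dots,z_{N-1},Z),\\
G(\sigma,y,y')&=\chi(\sigma)\,P\big(\zeta_0[Z,\,p'+y',\,\Xi,\,\Xi']-p\big).
\end{aligned}
\end{equation}
The first line uses Lemma \ref{lem:bvp} with $j=n$ and $m=k_{N-n}$. The last line uses it with $j=1$ and $m=k_N$. By uniqueness, the result does not depend on the reference orbit.

\begin{lem}\label{lem:est}
For small $\e$ the maps $F$ and $G$ are well defined, and $\sigma'=F(\sigma,y)$ lies in $\mathcal U$. In the smooth case they are $C^r_b$. With $b=b(k_N)$ and $\mu=\mu(k_N)$,
\begin{align}
|G|_\sigma&\le b|y'|_{\sigma'}+o(\e),\label{eq:G0}\\
\|\Delta F\|_{\sigma'}&\le(\mu+o(1))\|\Delta\sigma\|_\sigma+O(1)|\Delta y|,\label{eq:F1}\\
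|\Delta G|_\sigma&\le(b+o(1))|\Delta y'|_{\sigma'}+o(1)|\Delta y|+\big(o(1)+O(|y'|/\e)\big)\|\Delta\sigma\|_\sigma.\label{eq:G1}
\end{align}
\end{lem}

\begin{proof}
Components are taken along the reference orbit. Write $A=A^{cs}_{k_{N-n},n}$. By the last assertion of Lemma \ref{lem:bvp}, we may expand $\zeta$ in its first two arguments only. This gives
\[
v=A(z_{N-n}-k_{N-n})^{cs}+y^u+o(\e).
\]
For $i\in I(z_0)$ we have $\Pi_i=\Pi^c_{k_N}+o(1)$. Hence $|\Pi_iv|\le6C_0\bar a^n\e+o(\e)<R\e/4$, and $\hat\beta_i(v)$ is defined. Since $P\Pi_i=o(1)$,
\[
|Z-k_N|\le|y^u|+|v^s|+\tfrac\e4+o(\e)\le\tfrac\e8+6e_n\e+\tfrac\e4+o(\e)<\e .
\]
Thus $\sigma'\in\mathcal U$ and $G$ is defined. Moreover,
\[
|\cdot|_\sigma=(1+o(1))|\cdot|_{k_N},\qquad|\cdot|_{\sigma'}=(1+o(1))|\cdot|_{k_{N+1}},\qquad\mu(Z)=\mu+o(1).
\]
For $i\notin I(z_0)$ the function $\psi_i$ vanishes near $z_0$. So in the smooth case $F$ and $G$ are $C^r_b$, with bounds that depend on $\e$.

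By Lemma \ref{lem:bvp} and \eqref{eq:slow},
\[
\Delta v=A(\Delta z_{N-n})^{cs}+(\Delta y)^u+o(1)(\|\Delta\sigma\|_\sigma+|\Delta y|).
\]
Using \eqref{eq:slow} again, we get
\[
|\Delta Z|\le\big(e_n+LC_0a^{(n)}(k_{N-n})\big)|\Delta z_{N-n}|+o(1)\|\Delta\sigma\|_\sigma+O(1)|\Delta y| .
\]
Now $\varpi_{N-n}=(1+o(1))\tau^{-n}a^{(n)}(k_{N-n})$. So \eqref{eq:n} gives $|\Delta Z|\le\|\Delta\sigma\|_\sigma+O(1)|\Delta y|$. This proves \eqref{eq:F1}, because
\[
\|\Delta F\|_{\sigma'}=\mu(Z)\max\Big\{\max_{1\le l<N}\varpi_l|\Delta z_l|,\ |\Delta Z|\Big\}.
\]

Finally, write $G=\chi G_0$ with $G_0=P(\zeta_0-p)$. Lemma \ref{lem:bvp} gives
\[
\zeta_0-k_N=(Z-k_N)^{cs}+B_{k_N}(p'+y'-k_{N+1})^u+o(\e).
\]
Since $P\Pi^{cs}_{k_N}=o(1)$, it follows from \eqref{eq:flat} that $G_0=B_{k_N}(y')^u+o(\e)$. This proves \eqref{eq:G0}. In the same way,
\[
\Delta G_0=B_{k_N}(\Delta y')^u+o(1)(|\Delta Z|+|\Delta y'|)+O(\e)\|\Delta\sigma\|_\sigma .
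\]
Also $|\Delta\chi|\,|G_0|\le\big(O(|y'|/\e)+o(1)\big)\|\Delta\sigma\|_\sigma$. These two estimates give \eqref{eq:G1}.
\end{proof}

We choose a small $\theta>0$ first, and then $\e$. The constants in Lemma \ref{lem:est} do not depend on $\theta$. Let $\gamma$ denote a bound of the form $O(\theta)+o(1)$, which may be enlarged finitely many times. With $\hat\lambda=(1+\bar\lambda)/2<1$, we can arrange that $C_0^2\gamma\le1/2$ and
\begin{equation}\label{eq:gap}
(b+\gamma)(\mu+\gamma)^j\le(1-\gamma)\hat\lambda\qquad\text{on }K,\quad0\le j\le r .
\end{equation}

Let $\mathcal H$ be the set of maps $h:\mathcal U\to X$ such that, for every $\sigma\in\mathcal U$,
\[
|h(\sigma)|_\sigma\le\theta^2\e,\qquad\lip h(\sigma):=\limsup_{\sigma_1,\sigma_2\to\sigma}\frac{|h(\sigma_1)-h(\sigma_2)|_\sigma}{\|\sigma_1-\sigma_2\|_\sigma}\le\theta .
\]
For small $\theta$ these maps take values in $Y$. Give $\mathcal H$ the metric $\sup_\sigma|h(\sigma)-\tilde h(\sigma)|_\sigma$. The norms are continuous. So for every $\sigma$ and $\theta'>\theta$ there is a ball about $\sigma$ on which all members of $\mathcal H$ are $\theta'$-Lipschitz for the norms at $\sigma$. It follows that $\mathcal H$ is complete.

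\begin{lem}\label{lem:fixed}
For $h\in\mathcal H$ and $\sigma\in\mathcal O$, the map
\[
\mathcal T_{h,\sigma}:Y\to Y,\qquad y\mapsto G\big(\sigma,y,h(F(\sigma,y))\big),
\]
is $\gamma$-Lipschitz for $|\cdot|_\sigma$ and has a unique fixed point $(\Gamma h)(\sigma)$. Put $\Gamma h=0$ outside $\mathcal O$. Then $\Gamma$ is a $\hat\lambda$-contraction of $\mathcal H$.
\end{lem}

\begin{proof}
By \eqref{eq:F1} and \eqref{eq:G1}, the local Lipschitz constant of $\mathcal T_{h,\sigma}$ is $O(\theta)+o(1)$ at every point of the convex set $Y$. By \eqref{eq:G0}, its values lie in the closed ball $\{|y|_\sigma\le\theta^2\e\}\subset Y$. So the fixed point exists and lies in this ball. It is continuous in $\sigma$, and it vanishes outside $\supp\chi$.

Take increments in the fixed point equation. Since $|y'|\le C_0\theta^2\e$, we obtain
\[
(1-\gamma)\lip(\Gamma h)(\sigma)\le\theta b\mu+O(\theta^2)+o(1).
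\]
As $b\mu\le\bar\lambda<1$, this gives $\Gamma h\in\mathcal H$ when $\theta$ and then $\e$ are small.

Let $y=(\Gamma h)(\sigma)$, $\tilde y=(\Gamma\tilde h)(\sigma)$ and $\sigma'=F(\sigma,\tilde y)$. By \eqref{eq:G1},
\[
|y-\tilde y|_\sigma\le\gamma|y-\tilde y|_\sigma+(b+\gamma)|h(\sigma')-\tilde h(\sigma')|_{\sigma'} .
\]
Now apply \eqref{eq:gap} with $j=0$.
\end{proof}

From now on $h$ is the fixed point of $\Gamma$. By the form of $G$, we have $h(\sigma)\in PX$ for $\sigma\in\mathcal O$.

\subsection{The center-stable manifold}\label{sub:W}

\begin{lem}\label{lem:W}
There is an embedded Lipschitz submanifold $W^{cs}\supset K$ with the following properties.
\begin{enumerate}[(W1)]
\item Near each $m\in K$, the set $W^{cs}-m$ is the graph of a Lipschitz map from a neighborhood of $0$ in $X^{cs}_m$ to $X^u_m$. If $h$ is $C^r$, then this map and $W^{cs}$ are $C^r$.
\item Each $z\in W^{cs}$ near $m\in K$ has a successor $z'\in W^{cs}$, with $z'\to um$ as $z\to m$.
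\item If $(z,z')\in\Graph H$ is close enough to $\mathcal K$ and $z'\in W^{cs}$, then $z\in W^{cs}$.
\item $W^{cs}$ contains every orbit $(z_j)_{j\ge0}$ whose pairs $(z_j,z_{j+1})$ are all close enough to $\mathcal K$.
\item $T_mW^{cs}\subset X^{cs}_m$ for all $m\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the equations \eqref{eq:FG} on true orbits.} For $m\in K$ write $\bm=(m,\dots,u^Nm)$. We consider only $N$-segments $\bz=(z_0,\dots,z_N)$ in a small neighborhood of the compact set $\{\bm:m\in K\}$. Put $\sigma=(z_0,\dots,z_{N-1})$. When $\bz=\bm$, Lemma \ref{lem:pu}(a) gives $|\Theta(\sigma)|\le2\eta$ and $|z_N-p|\le\eta$. So we may assume that $\chi(\sigma)=1$ and $|z_N-p|\le2\eta$. Define
\[
y(\bz)=P(z_N-p)\in Y,\qquad\Phi(\bz)=y(\bz)-h(\sigma)\in PX .
\]
Call $\bz$ \emph{admissible} if $\Phi(\bz)=0$.

Take $y=y(\bz)$ in \eqref{eq:FG}. The segment $(z_{N-n},\dots,z_N)$ solves the first boundary value problem, so $v=z_N-p$. Since $|v|\le2\e^2$ and $\varrho$ is fixed, $\hat\beta_i(v)=v$. Hence
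\begin{equation}\label{eq:true}
Z=z_N,\qquad\sigma':=F(\sigma,y(\bz))=(z_1,\dots,z_N).
\end{equation}
Suppose that $\bz'=(z_1,\dots,z_{N+1})$ is also one of our segments. Then $(z_N,z_{N+1})$ solves the second boundary value problem for $y'=y(\bz')$. So $G(\sigma,y(\bz),y(\bz'))=y(\bz)$. By \eqref{eq:G1},
\[
|y(\bz)-\mathcal T_{h,\sigma}(y(\bz))|_\sigma\le(b+\gamma)|\Phi(\bz')|_{\sigma'} .
\]
Since $h(\sigma)$ is the fixed point of the $\gamma$-contraction $\mathcal T_{h,\sigma}$, we conclude that
\begin{equation}\label{eq:defect}
|\Phi(\bz)|_\sigma\le\hat\lambda\,|\Phi(\bz')|_{\sigma'} .
\end{equation}
The function $\Phi$ is bounded. Iterating \eqref{eq:defect} shows that every $\bm$ is admissible.

\emph{Step 2: the admissible segments.} Fix $m\in K$ and let $\Pi=\Pi^u_{u^Nm}$. By Lemma \ref{lem:bvp} with $j=N$, the segments near $\bm$ have a $C^r$ parametrization by
\[
x=\Pi^{cs}_m(z_0-m),\qquad\xi=\Pi(z_N-u^Nm).
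\]
Since $P=\Pi+o(1)$, the map $\Pi$ is injective on $PX$. So admissibility means $\Pi\Phi=0$.

Take increments near $\bm$ with $\Delta x=0$. By \eqref{eq:lin}, $\Delta z_l=B_{u^lm,N-l}\Delta\xi$ up to an arbitrarily small multiple of $|\Delta\xi|$. At $\bm$ we have
\[
\varpi_l\|B_{u^lm,N-l}\|\le C_0(\mu b)^{(N-l)}(u^lm)\le C_0 .
\]
Hence $\|\Delta\sigma\|_\sigma\le2C_0|\Delta\xi|$. By \eqref{eq:slow} and $\lip h\le\theta$,
\[
|\Delta(\Pi\Phi)-\Delta\xi|\le\gamma|\Delta\xi|\le\tfrac12|\Delta\xi| .
\]
This is the last smallness condition on $\theta$ and $\e$, which are now fixed.

The map $\Pi\Phi$ vanishes at $(0,0)$ and is Lipschitz nearby, with a constant independent of $m$. By the contraction principle, the admissible segments near $\bm$ are given by $\xi=\xi_m(x)$, with $\xi_m$ Lipschitz. If $h$ is $C^r$, so is $\xi_m$. The initial points of these segments therefore form a graph over a neighborhood of $0$ in $X^{cs}_m$, with Lipschitz constant bounded independently of $m$. In this chart, an admissible segment is a Lipschitz function of its initial point.

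Let $W^{cs}$ be the set of initial points of the admissible segments at distance less than $d_1$ from $\{\bm:m\in K\}$. Cover this compact set by finitely many of the above charts, and take $d_1$ small. By the uniform continuity of $u$, two such segments whose initial points are within $d_1$ of each other lie in a common chart. So each $z\in W^{cs}$ determines its segment, and the segment depends continuously on $z$. Thus $W^{cs}$ is an embedded submanifold and (W1) holds.

\emph{Step 3: invariance.} Let $\bz$ be admissible and close to $\bm$. Put $y'=h(\sigma')\in P'X$ and $(\zeta_0,\zeta_1)=\zeta[z_N,p'+y',\Xi,\Xi']$. By \eqref{eq:true}, the fixed point equation for $h(\sigma)=y(\bz)$ reads $P(\zeta_0-z_N)=0$. The first boundary condition reads $(\id-P)(\zeta_0-z_N)=0$. Hence $\zeta_0=z_N$, and $\bz'=(z_1,\dots,z_N,\zeta_1)$ is a segment.

This segment depends continuously on $\bz$. When $\bz=\bm$ it is the segment of $um$, because that segment is admissible. The second boundary condition gives $y(\bz')=P'y'=h(\sigma')$, so $\bz'$ is admissible. This proves (W2).

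For (W3), put $z$ in front of the admissible segment of $z'$ and apply \eqref{eq:defect}. For (W4), the uniform continuity of $u$ shows that all the $N$-segments of the orbit are close to segments of $K$. So we can iterate \eqref{eq:defect}.

\emph{Step 4: tangency.} Let $t(m)$ be the upper limit of $|v^u|_m/|v^{cs}|_m$, where $v=z-\tilde z\ne0$ and $z,\tilde z\to m$ in $W^{cs}$. (Put $t(m)=0$ if $X^{cs}_m=0$.) By Step 2, $t$ is bounded on $K$. Let $w$ be the difference of the successors given by (W2). By (W1), $|v|$ and $|w|$ are bounded by constant multiples of $|v^{cs}|$ and $|w^{cs}|$. So \eqref{eq:secant} yields
\[
t(m)\le a(m)b(m)\,t(um)\le\bar\lambda\,t(um).
\]
Hence $t=0$, which is (W5).
\end{proof}

\subsection{Proof of Theorem \ref{thm:I}}\label{sub:end}

Lemma \ref{lem:tangent}, applied to $H$ and $H^{-1}$, shows that (2) and (3) are equivalent. Since $K\subset\Sigma$, (1) implies (3).

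Assume (3). Apply Lemma \ref{lem:W} to $H$ and to $H^{-1}$, obtaining $W^{cs}$ and $W^{cu}$. Near $m\in K$ they are given by equations
\[
x^u=\varphi(x^c,x^s),\qquad x^s=\tilde\varphi(x^c,x^u).
\]
Both maps vanish at $0$. By (W5), their Lipschitz constants on small balls about $0$ tend to $0$ with the radius. By the contraction principle, $W^{cs}\cap W^{cu}$ satisfies Definition \ref{def:cm}(a) near $m$. It is $C^r$ there if both manifolds are. Let $\Sigma$ be the part of $W^{cs}\cap W^{cu}$ in a small open neighborhood of $K$.

Let $z\in\Sigma$ be close to $m\in K$. By (W2) it has a successor $z^+\in W^{cs}$ close to $um$. Since $z\in W^{cu}$, property (W3) for $H^{-1}$ gives $z^+\in W^{cu}$. Thus $z^+\in\Sigma$. The point $z^-$ is found symmetrically, so (1) holds. The last assertion of the theorem follows from (W4) for $H$ and $H^{-1}$. \qed

\section{Smoothness of the center manifold: proof of Theorem \ref{thm:II}}\label{sec:smooth}

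\subsection{Sufficiency of $(\mathrm B_r)$}

By (W1) and Section \ref{sub:end}, Theorem \ref{thm:II}(1) follows from the next lemma, applied to $H$ and $H^{-1}$.

\begin{lem}
In the smooth case, $h$ is $C^r$.
\end{lem}

\begin{proof}
Let $h_0=0$ and $h_{t+1}=\Gamma h_t$, so that $h_t\to h$ uniformly. Each $h_t$ vanishes outside $\supp\chi$, and it is $C^r$ by the implicit function theorem. On $\mathcal O$ put $S_t(\sigma)=F(\sigma,h_{t+1}(\sigma))$ and $S(\sigma)=F(\sigma,h(\sigma))$. Differentiating $h_{t+1}=G(\sigma,h_{t+1},h_t\circ S_t)$ gives
\begin{align}
Dh_{t+1}&=G_\sigma+G_yDh_{t+1}+G_{y'}Dh_t(S_t)\,(F_\sigma+F_yDh_{t+1}),\label{eq:D1}\\
D^jh_{t+1}&=\mathcal R_{j,t}+\big(G_y+G_{y'}Dh_t(S_t)F_y\big)D^jh_{t+1}+G_{y'}D^jh_t(S_t)(DS_t,\dots,DS_t)\label{eq:Dj}
\end{align}
for $2\le j\le r$. Here $\mathcal R_{j,t}$ is a universal polynomial expression. It involves the derivatives of $F$ and $G$ of order at most $j$, and the derivatives of order less than $j$ of $h_{t+1}$ at $\sigma$ and of $h_t$ at $S_t(\sigma)$.

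We measure all multilinear maps with the norms attached to $\sigma$ and $S_t(\sigma)$. By Lemma \ref{lem:est} and $\|Dh_t\|\le\theta$,
\[
\|G_y+G_{y'}Dh_t(S_t)F_y\|\le\gamma,\qquad\|G_{y'}\|\le b+\gamma,\qquad\|DS_t\|\le\mu+\gamma .
\]
Suppose that the derivatives of $h_t$ of order less than $j$ are bounded independently of $t$. Then \eqref{eq:Dj} and \eqref{eq:gap} give
\[
\sup\|D^jh_{t+1}\|\le C_j+\hat\lambda\sup\|D^jh_t\| .
\]
By induction, $D^jh_t$ is bounded independently of $t$ for every $j\le r$.

For $0\le j\le r$ define the bounded function
\[
\Omega_j(\sigma)=\limsup_{t,t'\to\infty,\ \sigma_1,\sigma_2\to\sigma}\|D^jh_t(\sigma_1)-D^jh_{t'}(\sigma_2)\|,
\]
using the norms at $\sigma$. It vanishes outside $\supp\chi$, and $\Omega_0=0$. Suppose that $\Omega_i=0$ for $i<j$, and let $\sigma\in\mathcal O$. As $t\to\infty$ and $\sigma_1\to\sigma$, we have $S_t(\sigma_1)\to S(\sigma)$. The derivatives of $F$ and $G$ in \eqref{eq:D1} and \eqref{eq:Dj} converge, and so do all terms involving only derivatives of $h_t,h_{t+1}$ of order less than $j$. Subtract two instances of \eqref{eq:D1} if $j=1$, or of \eqref{eq:Dj} if $j\ge2$. In both cases we obtain
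\[
\Omega_j(\sigma)\le\gamma\,\Omega_j(\sigma)+(b+\gamma)(\mu+\gamma)^j\,\Omega_j(S(\sigma)).
\]
By \eqref{eq:gap}, $\sup\Omega_j\le\hat\lambda\sup\Omega_j$. Hence $\Omega_j=0$.

Thus, for each $j\le r$, the maps $D^jh_t$ converge pointwise and boundedly to a continuous map. Integration along line segments and dominated convergence show that these limits are the successive derivatives of $h$.
\end{proof}

\subsection{Necessity of $(\mathrm B_r)$}

We prove Theorem \ref{thm:II}(2). The zero space has $(\mathrm B_r)$, so we may write $E\cong\R\times E_0$. For each $\alpha\in(0,1)$ we construct a system as in the statement. We then show that if all these systems have $C^r$ center manifolds, then $E_0$ has $(\mathrm B_r)$. In that case $E$ would have $(\mathrm B_r)$ too.

\subsubsection*{The systems}
Choose smooth functions $\phi,c,\vartheta$ on $\R$ as follows.
\begin{itemize}
\item $\frac12\le\phi'\le2$, with $\phi(t)=2t$ for $t\le2$, $\phi(t)>t$ for $0<t<10$, and $\phi(10)=10$.
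\item $1\le c\le2$, with $c(t)=2$ for $t\le2$ and $c(t)=1$ for $t\ge3$.
\item $\vartheta$ is supported in $(1,2)$ and is not identically zero.
\end{itemize}
Let $\lambda=2^{r+\alpha}$ and $X=\R\times E_0\times E_0$. Define
\[
H(t,x,y)=\big(\phi(t),\ c(t)x,\ \lambda y+\vartheta(t)x\big),\qquad K=[0,10]\times\{0\}\times\{0\}.
\]
Then $H$ is a $C^\infty$ diffeomorphism of $X$ and $H(K)=K$. The series
\[
g(t)=-\sum_{j\ge0}\lambda^{-j-1}c^{(j)}(t)\,\vartheta(\phi^jt),\qquad c^{(j)}(t)=\prod_{i<j}c(\phi^it),
\]
converges uniformly and satisfies $c(t)g(\phi t)=\lambda g(t)+\vartheta(t)$. So the spaces
\[
X^s_t=0,\qquad X^c_t=\{(t',x,g(t)x):t'\in\R,\ x\in E_0\}\cong E,\qquad X^u_t=\{0\}\times\{0\}\times E_0
\]
form a continuous invariant splitting along $K$. Condition (H3) holds with $\lambda_{cs}=\lambda_{cu}=2$ and $\lambda_s=\lambda_u=1/\lambda$. Clearly $TK\subset X^c$. We also have
\begin{equation}\label{eq:g}
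g(2^{-j}t)=-\lambda^{-1}(2/\lambda)^j\,\vartheta(t)\qquad(1\le t\le2,\ j\ge0).
\end{equation}

\subsubsection*{A center manifold is linear in $x$ near each $t>0$}
Let $\Sigma$ be a $C^r$ center manifold of $K$. The projection $(t,x,y)\mapsto(t,x)$, restricted to $\Sigma$, is injective on $K$ and is a local $C^r$ diffeomorphism at each point of $K$. So a neighborhood of $K$ in $\Sigma$ is a $C^r$ graph $y=f(t,x)$. By compactness there is $\delta>0$ such that $f$ and its derivatives up to order $r$ are bounded on $[0,10]\times E_0(2\delta)$. After reducing $\delta$, local invariance gives
\[
f(\phi t,c(t)x)=\lambda f(t,x)+\vartheta(t)x\qquad(0\le t\le10,\ |x|<\delta).
\]
So the bounded function $f(t,x)-g(t)x$ is multiplied by $\lambda$ under the map $(t,x)\mapsto(\phi t,c(t)x)$. For $0<t\le10$ we have $\phi^jt\to10$, hence $\sup_jc^{(j)}(t)<\infty$. If $x$ is small enough, the orbit of $(t,x)$ therefore stays in $\{|x|<\delta\}$ forever. Consequently,
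\begin{equation}\label{eq:linear}
\text{for each }t\in(0,10],\qquad f(t,x)=g(t)x\quad\text{for all }x\text{ near }0 .
\end{equation}

\subsubsection*{The blid maps}
The function $g$ is not a polynomial on $[1,2]$. So there are nodes $t_0<\dots<t_r$ in $[1,2]$ at which its $r$th divided difference $g_*$ is nonzero. Let $\mathcal D_j(x)$ be the $r$th divided difference of $t\mapsto f(t,x)$ at the nodes $2^{-j}t_0,\dots,2^{-j}t_r$. This is a $C^r_b$ map on $E_0(\delta)$.

Since $\partial_t^rf$ is bounded, $\mathcal D_j$ is bounded independently of $j$. Since $\partial_t^{r-1}D_xf$ is bounded, so are all divided differences of order $r-1$ of $D_xf$ in $t$. The recursion for divided differences then gives $\|D\mathcal D_j\|\le C2^j$. By \eqref{eq:g} and \eqref{eq:linear},
\[
\mathcal D_j(x)=2^{jr}(2/\lambda)^jg_*\,x=2^{j(1-\alpha)}g_*\,x\qquad\text{for }x\text{ near }0 .
\]
Thus $\beta_j=2^{-j(1-\alpha)}g_*^{-1}\mathcal D_j$ is the identity near $0$. For some $M$ independent of $j$,
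\[
\beta_j(E_0(\delta))\subset E_0(M2^{-j(1-\alpha)}),\qquad\Lip\beta_j\le M2^{j\alpha}.
\]
Conjugating by a dilation gives a map $E_0(R_j)\to E_0(1)$ with the same Lipschitz constant, where $R_j=\delta M^{-1}2^{j(1-\alpha)}$.

Given $R\ge1$, take the least $j$ with $R_j\ge R$ and restrict this map to $E_0(R)$. We obtain the maps required in Definition \ref{def:B} for $s=\alpha/(1-\alpha)$. Since $\alpha\in(0,1)$ is arbitrary, $E_0$ has $(\mathrm B_r)$. \qed

\section{Non-compact sets: proof of Theorem \ref{thm:C}}\label{sec:noncompact}

The next lemma is a rescaled form of Naor's averaging argument for the Mazur map on a net \cite{Nao15}.

\begin{lem}\label{lem:mazur}
There are a compact set $S\subset\ell^2$ containing $0$ and a map $f:S\to\ell^4$ with
\[
f(0)=0,\qquad|f(x)-f(x')|\le|x-x'|^{5/4},
\]
such that no Lipschitz map from a neighborhood $V$ of $0$ in $\ell^2$ to $\ell^4$ agrees with $f$ on $S\cap V$.
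\end{lem}

\begin{proof}
The Mazur map $M(x)_i=\operatorname{sgn}(x_i)|x_i|^{1/2}$ satisfies
\[
|M(x)|_4=|x|_2^{1/2},\qquad|M(x)-M(x')|_4\le\sqrt2\,|x-x'|_2^{1/2}.
\]
For $j\ge1$ let $\rho_j=4^{-j}$ and $n_j=\rho_j^{-8}$. Let $\mathbb B_j$ be the closed unit ball of the span of the first $n_j+1$ basis vectors of $\ell^2$. Let $\mathcal N_j$ be a maximal $\rho_j^2$-separated subset of $\mathbb B_j$. Fix a unit vector $e$ and put
\[
S=\{0\}\cup\bigcup_j\rho_j(3e+\mathcal N_j),\qquad f(0)=0,\qquad f(\rho_j(3e+x))=\tfrac12\rho_j^{11/4}M(x)\quad(x\in\mathcal N_j).
\]
The set $S$ is compact. Within the $j$th piece, the required inequality holds because $\rho_j^{3/2}\le|x-x'|^{3/4}$ for distinct $x,x'\in\mathcal N_j$. The $j$th piece is at distance at least $\rho_j$ from $0$ and from all later pieces, and $|f|\le\frac12\rho_j^{5/4}$ on all of these sets. So the inequality holds on $S$.

Suppose that $f$ has an $L$-Lipschitz extension near $0$. Take $j$ large and drop it from the notation. Rescale the extension and project onto the first $n+1$ coordinates. This gives $\Psi:\mathbb B\to\ell^4_{n+1}$ with $\Psi=M$ on $\mathcal N$ and $\Lip\Psi\le2L\rho^{-7/4}$. By the maximality of $\mathcal N$,
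\[
\sup_{\mathbb B}|\Psi-M|\le2L\rho^{1/4}+\sqrt2\,\rho\le\tfrac12 .
\]
The map $M$ commutes with the signed permutations of the coordinates. Averaging over this finite group, we may assume that $\Psi$ commutes with them too, and keep the last two bounds.

For $A\subset\{1,\dots,n+1\}$ with $n$ elements, let $x_A=n^{-1/2}\mathbf 1_A$. By symmetry, $\Psi(x_A)=c\,\mathbf 1_A$ with $c$ independent of $A$. Since $M(x_A)=n^{-1/4}\mathbf 1_A$, we have $c\ge\frac12n^{-1/4}$. Comparing two different sets $A$ gives $2^{1/4}c\le2^{1/2}n^{-1/2}\Lip\Psi$. Hence
\[
2L\rho^{-7/4}\ge\Lip\Psi\ge2^{-5/4}n^{1/4}=2^{-5/4}\rho^{-2},
\]
which is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K_0=\{(0,x,f(x)):x\in S\}$ and $K=\bigcup_{i\in\mathbb Z}H^i(K_0)$. The set $H^i(K_0)$ is compact and lies in $\{t=i\}$. So $K$ is closed, locally compact and invariant. Two points of $K$ at distance less than $1$ lie in the same set $H^i(K_0)$. The inequality $|y-y'|\le|x-x'|^{5/4}$ holds on $K_0$ and is preserved by $H^{\pm1}$, which proves the stated estimate. Finally, a Lipschitz graph containing a neighborhood of $0$ in $K$ would give, at $t=0$, an extension excluded by Lemma \ref{lem:mazur}.
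\end{proof}

\end{document}
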